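\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\begin{abstract}
We show that the ternary divisor function has exponent of distribution $\frac{7}{12}$ to smooth moduli, uniformly in the residue class. The previous exponent was $\frac47$, which comes from the Type III estimates in Polymath's work on bounded gaps between primes. We also show that, up to the exponent $\frac47$, the residue class may be chosen separately for every modulus. Both results follow from large sieve inequalities twisted by hyper-Kloosterman sums. The stronger inequality rests on nearly optimal bounds for the operator norms of certain matrices of exponential sums.
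\end{abstract}

\title{The ternary divisor function in arithmetic progressions and a twisted large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For an arithmetic function $f$ and $(a,q)=1$, put
\[
\Delta(f;x;q,a)=\sum_{\substack{n\le x\\ n\equiv a\,(q)}}f(n)-\frac1{\phi(q)}\sum_{\substack{n\le x\\ (n,q)=1}}f(n).
\]
Write $P(z)=\prod_{p<z}p$. One says that $f$ has exponent of distribution $\theta$ to smooth moduli if every $\varepsilon>0$ admits a $\delta>0$ such that, for all $A>0$ and uniformly in $a\in\mathbb Z$,
\begin{equation}\label{eq:dist}
\sum_{\substack{q\le x^{\theta-\varepsilon}\\ q\mid P(x^\delta),\ (q,a)=1}}|\Delta(f;x;q,a)|\ll_{A,\varepsilon}\frac{x}{(\log x)^A}.
\end{equation}
Estimates of this kind for the primes lead to bounded intervals containing many primes. The Bombieri--Vinogradov theorem allows $\theta=\frac12$. Zhang~\cite{Zh} was the first to pass this value. Polymath~\cite{PM} reached $\frac12+\frac7{300}$, and Stadlmann~\cite{St} reached $\frac12+\frac1{40}$.

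These proofs split the primes into bilinear sums and ``Type III'' sums with three smooth variables. The model for the latter is the ternary divisor function $\tau_3=1\star1\star1$, whose distribution is an older problem. For individual moduli, Friedlander and Iwaniec~\cite{FI} obtained the exponent $\frac12+\frac1{230}$, and Heath-Brown~\cite{HB} improved it to $\frac12+\frac1{82}$, and to $\frac{11}{21}$ on average. Later results include $\frac12+\frac1{46}$ for prime moduli~\cite{FKM}, $\frac12+\frac1{34}$ for smooth moduli~\cite{Xi} and $\frac8{15}$ for squarefree moduli~\cite{Sh}. In the setting of \eqref{eq:dist}, the Type III estimates of Polymath~\cite{PM} give $\theta=\frac47$. We know of no larger exponent in the literature. We prove the following.

\begin{thm}\label{thm:1}
For every $\varepsilon>0$ there is an $\eta>0$ such that, for all $x\ge2$ and $a\in\mathbb Z$,
\[
\sum_{\substack{q\le x^{7/12-\varepsilon}\\ q\mid P(x^\varepsilon),\ (q,a)=1}}|\Delta(\tau_3;x;q,a)|\ll_\varepsilon x^{1-\eta}.
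\]
\end{thm}

In \eqref{eq:dist}, the residue classes to different moduli come from a single integer $a$, and the argument of~\cite{PM} makes essential use of this. Our second result removes that restriction in the whole of Polymath's range.

\begin{thm}\label{thm:2}
For every $\varepsilon>0$ there is an $\eta>0$ such that, for all $x\ge2$,
\[
\sum_{\substack{q\le x^{4/7-\varepsilon}\\ q\mid P(x^\varepsilon)}}\ \max_{(b,q)=1}|\Delta(\tau_3;x;q,b)|\ll_\varepsilon x^{1-\eta}.
\]
\end{thm}

Smoothness is used only to find one divisor $m$ of $q$ of a suitable size. We need no average over $m$, and the cofactor $q/m$ may be any integer coprime to $m$, for example a prime. The general statement is as follows.

\begin{thm}\label{thm:3}
For every $\varepsilon>0$ there is an $\eta>0$ with the following property. Let $x\ge2$, let $m\le x^{1/3}$ be squarefree, and let $Q\ge m$. For each $d\le Q/m$ coprime to $m$, let $b_d$ be a reduced residue class modulo $md$. Then
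\[
\sum_{\substack{d\le Q/m\\ (d,m)=1}}|\Delta(\tau_3;x;md,b_d)|\ll_\varepsilon\frac{x^{1-\eta}}{m}
\]
in each of the following two cases:
\begin{enumerate}[{\rm(i)}]
\item $Q^2\le x^{1-\varepsilon}m$ and $Q^6m^3\le x^{4-\varepsilon}$, and all the $b_d$ are congruent modulo $m$;
\item $Q^4\le x^{2-\varepsilon}m$ and $Q^3m\le x^{2-\varepsilon}$.
\end{enumerate}
\end{thm}

These results fall short of a new exponent for the primes themselves, and they do not improve the bounds for gaps between primes. The limiting case in~\cite{St} is a convolution of five factors of length about $x^{1/5}$, which is not treated here.

\subsection{A sketch of the proof of Theorem 1}
In this sketch we ignore factors $x^{o(1)}$. For $q\asymp Q$, the functional equation of $L(s,\chi)^3$ shows roughly that
\[
\Delta(\tau_3;x;q,a)\approx\frac{x}{Q^2}\sum_{t\le T}\tau_3(t)\Kl_3(at;q),\qquad T=\frac{Q^3}{x},
\]
where $\Kl_3$ is the normalized hyper-Kloosterman sum. If $q=md$, then
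\[
\Kl_3(at;md)=\Kl_3(at\overline m^3;d)\,\Kl_3(at\overline d^3;m).
\]
We expand the factor modulo $d$ in additive characters and discard its coefficients by the Cauchy--Schwarz inequality. This leaves
\begin{equation}\label{eq:sketch}
\sum_{d\asymp D}\ \sums_{b\,(d)}\Big|\sum_{t\le T}c(t)\,e_d(bt)\Kl_3(at\overline d^3;m)\Big|^2 ,
\end{equation}
with $c=\tau_3$. The residue class modulo $d$ has disappeared, so $d$ has become a variable over which cancellation can be found. This use of $d$ is borrowed from the $q$-van der Corput process in the Type I estimates of Polymath~\cite{PM} and Stadlmann~\cite{St}.

Without the Kloosterman sum, the large sieve would bound \eqref{eq:sketch} by $(D^2+T)\|c\|^2$. The difficulty is that the twist varies with $d$. Splitting $d$ into residue classes modulo $m$ costs a factor $m$. We show instead that \eqref{eq:sketch} is $O((D^2+m^{1/2}T)\|c\|^2)$ for $T\ge m$. This suffices when $D\le x/Q$ and $m^{1/2}T\le xD/Q$. Taking $m=Q^2/x$ gives the condition $Q\le x^{7/12}$.

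To prove this bound, we collect the residue classes of $t$ modulo $m$ into one trigonometric polynomial with values in $\mathbb C^m$. It is essentially constant on intervals of length $m/T$. The fractions with denominator $d\asymp D$ in such an interval correspond to lattice points in a thin sector, and each point contributes a rank one operator on $\mathbb C^m$. We sum these operators by Poisson summation. At a prime $p\mid m$, the nonzero frequencies give the $p\times p$ matrices
\[
\Big(\Kl_3\Big(\frac{Ax}{(x-y)^3};p\Big)\overline{\Kl_3\Big(\frac{Ay}{(x-y)^3};p\Big)}\Big)_{x,y}.
\]
Square-root cancellation between pairs of rows bounds their operator norm by $O(p^{3/4})$. We improve this to $O(p^{1/2+\varepsilon})$ by working over all finite extensions of $\F_p$ and using the integrality of weights.

\subsection{Notation}
We write $e(y)=e^{2\pi iy}$ and $e_q(y)=e(y/q)$. A bar over an integer denotes its inverse to the relevant modulus. A star on a sum restricts it to reduced residue classes or to primitive characters. We write $d\sim D$ for $D/2<d\le D$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix.

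For $q\ge1$, let
\[
K_q(y)=\frac1{q\phi(q)}\sums_{\chi\,(q)}\tau(\chi)^3\,\overline\chi(y),
\]
where $\tau(\chi)$ is the Gauss sum. Orthogonality of characters and the factorization of Gauss sums give
\begin{equation}\label{eq:K}
\sum_{y\,(q)}|K_q(y)|^2\le q,\qquad K_{md}(y)=K_m(y\overline d^3)K_d(y\overline m^3)\quad\text{if }(m,d)=1 .
\end{equation}
For a prime $p$ we have $K_p(0)=0$, while for $y\ne0$,
\begin{equation}\label{eq:KKl}
K_p(y)=\Kl_3(y;p)+\frac1{p(p-1)},\qquad \Kl_3(y;p)=\frac1p\sum_{x_1x_2x_3=y}e_p(x_1+x_2+x_3).
\end{equation}

\section{Key propositions}

We state two propositions, which are proved in Sections~\ref{sec:ls} and~\ref{sec:ff}, and deduce the theorems from the first of them.

\subsection{The twisted large sieve}

\begin{prop}\label{prop:ls}
Let $\varepsilon>0$ and $D,T\ge1$, and let $m$ be squarefree. For each $d$, let $a_d$ be an integer coprime to $m$. For any complex numbers $c(t)$,
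\[
\sum_{\substack{d\sim D\\ (d,m)=1}}\ \sums_{b\,(d)}\Big|\sum_{1\le t\le T}c(t)\,e_d(bt)K_m(a_dt\overline d^3)\Big|^2\ll_\varepsilon m^\varepsilon\,\mathcal L(T)\sum_{1\le t\le T}|c(t)|^2,
\]
where one may take
\begin{enumerate}[{\rm(i)}]
\item $\mathcal L(T)=D^2+m^{1/2}(T+m)$ if $a_d$ does not depend on $d$;
\item $\mathcal L(T)=m^{1/2}D^2+T+m$ in general.
\end{enumerate}
\end{prop}

\subsubsection{Proof of Theorem~\ref{thm:3} (assuming Proposition~\ref{prop:ls})}
We may suppose that $\varepsilon<\frac13$ and that $x$ is large. In both cases $Q\le x^{2/3}$.

\smallskip
\textbf{Step 1: Smoothing.} Put $Z=x^{\varepsilon/100}$. Choose a smooth $V$ with $0\le V\le1$ and $V^{(j)}\ll_jZ^j$, equal to $1$ on $[2/Z,1]$ and supported on $[1/Z,1+1/Z]$. Replacing the condition $n\le x$ by the weight $V(n/x)$ changes $\Delta(\tau_3;x;q,b)$ by at most $x^{o(1)}(x/(Zq)+1)$. The total change is at most $x^{1+o(1)}/(Zm)$, which is acceptable. Call the smoothed discrepancy $\Delta_V(q,b)$.

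\smallskip
\textbf{Step 2: Primitive characters.} For $q>1$ and $X>0$, define
\[
\Delta^*(X;q,b)=\frac1{\phi(q)}\sums_{\chi\,(q)}\overline\chi(b)\sum_n\tau_3(n)\chi(n)V(n/X).
\]
Let $x^{-1}\le X\le x$, $D\ge1$ and $mD\le x$. We claim that
\begin{equation}\label{eq:prim}
\sum_{\substack{d\le D,\ md>1\\ (d,m)=1}}|\Delta^*(X;md,b_d)|\ll Z^5x^{o(1)}E(m,D),
\end{equation}
where
\[
E(m,D)=\begin{cases}
x^{1/2}Dm^{-1/2}+D^{3/2}m^{5/4}+x^{1/2}m^{1/4}&\text{if all the $b_d$ are congruent modulo $m$},\\
x^{1/2}Dm^{-1/4}+D^{3/2}m+x^{1/2}&\text{in general}.
\end{cases}
\]
It is enough to treat the range $d\sim D$.

If $\chi$ is primitive modulo $q>1$ and $\chi(-1)=(-1)^\kappa$ with $\kappa\in\{0,1\}$, then $L(s,\chi)$ is entire and
\[
L(s,\chi)=i^{-\kappa}\tau(\chi)q^{-s}\gamma_\kappa(s)L(1-s,\overline\chi),\qquad
\gamma_\kappa(s)=\pi^{s-1/2}\frac{\Gamma((1-s+\kappa)/2)}{\Gamma((s+\kappa)/2)}.
\]
Let $\widetilde V$ be the Mellin transform of $V$. We apply Mellin inversion, move to $\Re s=-\frac12$, and detect the parity of $\chi$ by $\frac12(1\pm\chi(-1))$. This expresses $\Delta^*(X;q,b)$ as a linear combination, with bounded coefficients, of the four integrals
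\[
\int_{(-1/2)}\widetilde V(s)\gamma_\kappa(s)^3X^sq^{1-3s}\sum_{t\ge1}\tau_3(t)t^{s-1}K_q(\pm bt)\,ds .
\]
Split the sum into ranges $t\sim T$ with $T=1,2,4,\dots$, and put $T_0=(mD)^3/X$. If $T\le T_0$, move the corresponding integral to the line $\Re s=\sigma=\frac12$. No poles are crossed. If $T>T_0$, keep $\sigma=-\frac12$. On both lines $\widetilde V(s)\ll Z^5|s|^{-5}$ and $\gamma_\kappa(s)^3\ll|s|^3$.

Now take $q=md$ and $b=b_d$. A primitive character modulo $d$ is a linear combination of the functions $e_d(ht)$ with $(h,d)=1$. Hence
\[
K_d(\pm b_dt\overline m^3)=\sums_{h\,(d)}\xi_he_d(ht),
\]
and $\sum|\xi_h|^2\le1$ by Parseval's identity and \eqref{eq:K}. For $c(t)=\tau_3(t)t^{s-1}1_{t\sim T}$, the factorization in \eqref{eq:K} and the Cauchy--Schwarz inequality give
\[
\Big|\sum_tc(t)K_{md}(\pm b_dt)\Big|^2\le\sums_{h\,(d)}\Big|\sum_tc(t)e_d(ht)K_m(\pm b_dt\overline d^3)\Big|^2 .
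\]
Apply the Cauchy--Schwarz inequality in $d$, followed by Proposition~\ref{prop:ls}. Apart from a factor $Z^5(xT)^{o(1)}$, the range $t\sim T$ contributes at most
\[
X^\sigma(mD)^{1-3\sigma}D^{1/2}\mathcal L(T)^{1/2}T^{\sigma-1/2}
=\Big(\frac{X\mathcal L(T)}m\Big)^{1/2}\Big(\frac T{T_0}\Big)^{\sigma-1/2}.
\]
Since $\mathcal L(T)\le\mathcal L(T_0)\max(1,T/T_0)$, the sum over $T$ is $\ll Z^5x^{o(1)}(X\mathcal L(T_0)/m)^{1/2}$. Inserting $T_0=(mD)^3/X$ and $X\le x$ proves \eqref{eq:prim}.

\smallskip
\textbf{Step 3: Imprimitive characters.} Let $\mu_3=\mu\star\mu\star\mu$. If $\chi$ modulo $q=q_1q_2$ is induced by a primitive $\chi_1$ modulo $q_1$, then $L(s,\chi)^3=L(s,\chi_1)^3\sum_{r\mid q_2^3}\mu_3(r)\chi_1(r)r^{-s}$. Sorting the non-principal characters by conductor therefore gives
\[
\Delta_V(q,b)=\sum_{\substack{q_1q_2=q\\ q_1>1}}\frac{\phi(q_1)}{\phi(q)}\sum_{\substack{r\mid q_2^3\\ (r,q_1)=1}}\mu_3(r)\,\Delta^*(x/r;q_1,b\overline r).
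\]
Write $q_i=m_id_i$ with $m=m_1m_2$ and $d=d_1d_2$, and put $D=Q/m$. Then $\phi(q_1)/\phi(q)\le1/(\phi(m_2)\phi(d_2))$. Fix $m_1$, $d_2$ and $r$, and sum over $d_1$ by \eqref{eq:prim} with $m_1$ in place of $m$. In case (i), the class $b_d\overline r$ modulo $m_1$ does not depend on $d_1$, so the first form of $E$ applies. We have $E(m_1,D)/m_2\le E(m,D)$, and the remaining sums contribute $x^{o(1)}$. Thus
\[
\sum_d|\Delta_V(md,b_d)|\ll Z^5x^{o(1)}E(m,Q/m).
\]
In cases (i) and (ii) respectively, $\frac mxE(m,Q/m)$ equals
\[
\Big(\frac{Q^2}{xm}\Big)^{1/2}+\Big(\frac{Q^6m^3}{x^4}\Big)^{1/4}+\Big(\frac{m^5}{x^2}\Big)^{1/4}
\qquad\text{and}\qquad
\Big(\frac{Q^4}{x^2m}\Big)^{1/4}+\Big(\frac{Q^3m}{x^2}\Big)^{1/2}+\frac m{x^{1/2}} .
\]
Under the corresponding hypotheses each is $O(x^{-\varepsilon/4})$. The theorem follows with $\eta=\varepsilon/200$. \qed

\subsubsection{Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}
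We may assume that $\varepsilon<\frac7{12}$, since the sums have at most one term otherwise. For Theorem~\ref{thm:1}, the moduli $q\le x^{1/6}$ are covered by Theorem~\ref{thm:3}(i) with $m=1$. Every larger $q\mid P(x^\varepsilon)$ has a divisor $m\in(x^{1/6-\varepsilon},x^{1/6}]$. For such $m$ and $Q=x^{7/12-\varepsilon}$ we have $Q^2\le x^{1-\varepsilon}m$ and $Q^6m^3\le x^{4-6\varepsilon}$. We apply Theorem~\ref{thm:3}(i) for each such $m$ coprime to $a$. Here $b_d=a$ when $(d,a)=1$, and otherwise $b_d$ is any reduced class congruent to $a$ modulo $m$. Summing over $m$ costs a factor $\log x$.

Theorem~\ref{thm:2} follows in the same way from Theorem~\ref{thm:3}(ii). For $q\le x^{2/7}$ take $m=1$. For larger $q$ take $m\in(x^{2/7-\varepsilon},x^{2/7}]$ and $Q=x^{4/7-\varepsilon}$, so that $Q^4/m$ and $Q^3m$ are both at most $x^{2-3\varepsilon}$. \qed

\subsection{Operator norms over finite fields}
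For squarefree $m$, an integer $a$ coprime to $m$, and $z=(u,d)\in\mathbb Z^2$, define a vector $v_{a,z}\in\mathbb C^{\mathbb Z/m\mathbb Z}$ by
\[
v_{a,z}(\beta)=K_m(a\beta\overline d^3)\,e_m(-u\overline d\beta)
\]
if $(d,m)=1$, and $v_{a,z}=0$ otherwise. It depends only on $z$ modulo $m$, and $\|v_{a,z}\|^2\le m$. Let $R_a(z)=v_{a,z}v_{a,z}^*$. This is a positive semidefinite matrix.

\begin{prop}\label{prop:ff}
Let $m=p$ be prime, let $a,a'\in\F_p^\times$, and let $\varepsilon>0$.
\begin{enumerate}[{\rm(a)}]
\item If $z,z'\in\F_p^2$ are linearly independent, then $\langle v_{a,z},v_{a',z'}\rangle\ll p^{1/2}$.
\item For every affine line $L\subset\F_p^2$, we have $\big\|\sum_{z\in L}R_a(z)\big\|\ll_\varepsilon p^{1+\varepsilon}$.
\item For every nonzero linear form $\lambda$ on $\F_p^2$, we have $\big\|\sum_{z\in\F_p^2}R_a(z)e_p(\lambda(z))\big\|\ll_\varepsilon p^{3/2+\varepsilon}$.
\end{enumerate}
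\end{prop}

Summing (b) over $p$ parallel lines gives the bound $O(p^{2+\varepsilon})$ in (c) when $\lambda=0$.

\section{The twisted large sieve}\label{sec:ls}

In this section we deduce Proposition~\ref{prop:ls} from Proposition~\ref{prop:ff}.

\subsection{Composite moduli}
Write $m_p=m/p$, and identify $\mathbb Z/m\mathbb Z$ with $\prod_{p\mid m}\F_p$ by $\beta\mapsto(\beta\overline{m_p})_p$. By \eqref{eq:K}, the vector $v_{a,z}$ is then the tensor product of the corresponding vectors modulo $p$, with parameters $a\overline{m_p}^2$. Inner products and operator norms are multiplicative in tensor products, and $C^{\omega(m)}\ll_{C,\varepsilon}m^\varepsilon$. Proposition~\ref{prop:ff} therefore gives
\begin{equation}\label{eq:inner}
\langle v_{a,z},v_{a',z'}\rangle\ll m^{1/2+\varepsilon}(\det(z,z'),m)^{1/2}.
\end{equation}
For any basis $w_1,w_2$ of $\mathbb Z^2$ and any integers $z_1,k_1,k_2$, it also gives
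\begin{align}
\Big\|\sum_{z_2\,(m)}R_a(z_1w_1+z_2w_2)\Big\|&\ll m^{1+\varepsilon},\label{eq:line}\\
\Big\|\sum_{y_1,y_2\,(m)}R_a(y_1w_1+y_2w_2)\,e_m(k_1y_1+k_2y_2)\Big\|&\ll m^{3/2+\varepsilon}(k_1,k_2,m)^{1/2}.\label{eq:fourier}
\end{align}

\subsection{Fractions in a short interval}

\begin{lemma}[Local bound]\label{lem:local}
Let $I$ be an interval of length $1/N$, and put $A=D^2/N$. Let $\mathcal P$ be the set of $z=(u,d)\in\mathbb Z^2$ with $(u,d)=1$, $d\sim D$ and $u/d\in I$. Then
\[
\Big\|\sum_{z\in\mathcal P}R_{a_d}(z)\Big\|\ll_\varepsilon m^\varepsilon\cdot
\begin{cases}A+m^{3/2}&\text{if $a_d$ does not depend on $d$},\\ m^{1/2}A+m&\text{in general}.\end{cases}
\]
\end{lemma}

\begin{proof}
We begin with the general bound, which follows the method of Hal\'asz and Montgomery. The norm in question is that of the Gram matrix of the vectors $v_{a_d,z}$, so it is at most the largest absolute row sum of that matrix. Fix $z=(u,d)\in\mathcal P$. Any other $z'=(u',d')\in\mathcal P$ has $0<|\det(z,z')|\le A$. The value of this determinant fixes $d'$ modulo $d$, and so it fixes $z'$. By \eqref{eq:inner}, the row sum is
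\[
\ll m+m^{1/2+\varepsilon}\sum_{1\le n\le A}(n,m)\ll m+m^{1/2+2\varepsilon}A .
\]

Now let $a_d=a$ for all $d$. If $\mathcal P$ has at most one element, the norm is at most $m$. Otherwise $\mathcal P$ contains two independent vectors. For $\theta_0\in I$, it lies in the parallelogram $|d|\le D$, $|u-\theta_0d|\le D/N$, which has area $4A$. The successive minima $\lambda_1,\lambda_2$ of this parallelogram are thus at most $1$, and $\lambda_1\lambda_2\asymp1/A$ by Minkowski's second theorem. Choose a reduced basis $w_1,w_2$ of $\mathbb Z^2$. Then there are $X_i\asymp1/\lambda_i$ with
\[
\mathcal P\subset\{z_1w_1+z_2w_2:|z_1|\le X_1,\ |z_2|\le X_2\},\qquad X_1,X_2\ge1,\qquad X_1X_2\ll A .
\]
After relabelling, $X_1\le X_2$. Since each $R_a(z)$ is positive semidefinite, enlarging the sum can only increase its norm.

Suppose first that $X_1\le m^{1/2}$. For each $z_1$, cover the range of $z_2$ by $O(X_2/m+1)$ complete residue systems modulo $m$. By \eqref{eq:line}, the norm is
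\[
\ll m^\varepsilon X_1(X_2+m)\ll m^\varepsilon(A+m^{3/2}).
\]

Suppose next that $X_1>m^{1/2}$. Fix a Schwartz function $W\ge0$ with $W\ge1$ on $[-1,1]$ and $\widehat W$ supported on $[-1,1]$. By Poisson summation,
\begin{multline*}
\sum_{z_1,z_2}W\Big(\frac{z_1}{X_1}\Big)W\Big(\frac{z_2}{X_2}\Big)R_a(z_1w_1+z_2w_2)\\
=\frac{X_1X_2}{m^2}\sum_{k_1,k_2}\widehat W\Big(\frac{k_1X_1}m\Big)\widehat W\Big(\frac{k_2X_2}m\Big)\sum_{y_1,y_2\,(m)}R_a(y_1w_1+y_2w_2)\,e_m(k_1y_1+k_2y_2).
\end{multline*}
We use \eqref{eq:fourier}. The term $k_1=k_2=0$ has norm $\ll m^\varepsilon X_1X_2$. Put $Y_i=m/X_i$. The other terms have total norm
\begin{align*}
&\ll\frac{X_1X_2}{m^{1/2-\varepsilon}}\sum_{g\mid m}g^{1/2}\Big(\frac{Y_1Y_2}{g^2}+\frac{Y_1+Y_2}g\Big)\\
&\ll m^{2\varepsilon}\big(m^{3/2}+m^{1/2}(X_1+X_2)\big).
\end{align*}
Since $m^{1/2}(X_1+X_2)\le2X_1X_2\ll A$, this proves the lemma.
\end{proof}

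\subsection{Proof of Proposition~\ref{prop:ls}}
We adapt Gallagher's proof of the large sieve~\cite{Ga} to vector-valued polynomials. Define $F:\mathbb R\to\mathbb C^{\mathbb Z/m\mathbb Z}$ by
\[
F_\beta(\theta)=\sum_{\substack{1\le t\le T\\ t\equiv\beta\,(m)}}c(t)\,e(t\theta/m),
\]
and put $N=\lceil T/m\rceil$. In each coordinate the frequencies differ by integers, so
\[
\int_0^1\|F(\theta)\|^2d\theta=\|c\|^2,\qquad\int_0^1\|F'(\theta)\|^2d\theta\ll N^2\|c\|^2 .
\]

Given $d$ and $b$, choose $0\le u<d$ with $u\equiv mb\ (d)$. As $b$ runs through the reduced classes modulo $d$, so does $u$. By reciprocity, $e_d(bt)=e(ut/(md))\,e_m(-u\overline dt)$. The inner sum in the proposition is therefore $f_z(u/d)$, where $z=(u,d)$ and
\[
f_z(\theta)=\sum_{\beta\,(m)}F_\beta(\theta)\,v_{a_d,z}(\beta).
\]
Divide $[0,1)$ into $N$ intervals $I$ of length $1/N$. If $u/d\in I$, then
\[
|f_z(u/d)|^2\le2N\int_I|f_z|^2+\frac2N\int_I|f_z'|^2 .
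\]
Let $\Lambda$ be the bound of Lemma~\ref{lem:local}. For every $\theta$, the sum of $|f_z(\theta)|^2$ over those $z$ with $u/d\in I$ is $\ll\Lambda\|F(\theta)\|^2$, and the same holds for the derivatives. Summing over $I$ bounds the left side of the proposition by $O(N\Lambda\|c\|^2)$. Finally $Nm\le T+m$, so $N\Lambda\ll m^\varepsilon\mathcal L(T)$ in both cases. \qed

\section{Operator norms over finite fields}\label{sec:ff}

In this section $q=p^n$, and $\psi=e_p\circ\tr_{\F_q/\F_p}$. We fix a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$.

\subsection{From the fourth moment to the operator norm}

\begin{defn}[Algebraic kernels]
An algebraic kernel over $\F_p$ is a sequence of matrices $G=(G_n)_{n\ge1}$ of the form
\[
G_n(x,y)=q^{-c}\sum_{\substack{w\in W(\F_q)\\ (w_1,w_2)=(x,y)}}\psi(f(w))\qquad(x,y\in\F_q).
\]
Here $c\in\mathbb Z$, $W$ is a closed subscheme of an affine space over $\F_p$, and $f$ is a polynomial over $\F_p$. The kernel has complexity at most $C$ if the number of variables, the number of equations defining $W$, their degrees and the degree of $f$ are all at most $C$.
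\end{defn}

Adjoints and products of algebraic kernels are algebraic kernels, with complexity bounded in terms of that of the factors. The first lemma below is a form of the familiar relation between weights and mean squares of trace functions; compare Katz~\cite[Chapter~1]{MMP}. What matters for us is that $w$ is an integer, and not merely a half-integer.

\begin{lemma}[Integrality]\label{lem:int}
Fix $p$ and an algebraic kernel $G$ that is not identically zero. There is an integer $w$ such that $\sum_{x,y\in\F_q}|G_n(x,y)|^2$ is $O(q^w)$, but not $o(q^w)$, as $n\to\infty$.
\end{lemma}

\begin{proof}
By the trace formula and Deligne's theorem~\cite[3.3.1]{De}, $G_n$ is the trace function of a constructible complex on $\mathbb A^2$ whose cohomology sheaves are mixed with integer weights. We can therefore partition $\mathbb A^2$ into finitely many smooth connected locally closed sets $Z$, on each of which
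\[
G_n=\sum_in_i\,t_{\mathcal F_i}.
\]
Here the $n_i$ are nonzero integers, and the $t_{\mathcal F_i}$ are the trace functions of pairwise non-isomorphic irreducible lisse sheaves on $Z$, each pure of integer weight.

Consider one $Z$ on which the sum is not empty. Let $r=\dim Z$, and let $v$ be the largest weight that occurs. The trace formula and Deligne's theorem give
\[
q^{-r-v}\sum_{Z(\F_q)}|G_n|^2=\sum_{i,j}n_in_j\tr\big(\mathrm{Frob}^n\mid H^{2r}_c(Z_{\overline\F_p},\mathcal F_i\otimes\mathcal F_j^\vee)(r)\big)+O(q^{-1/2}),
\]
where $i$ and $j$ run over the sheaves of weight $v$. All the eigenvalues on the right have modulus $1$. The sheaf $\mathcal F_i\otimes\mathcal F_j^\vee$ is semisimple, so by Schur's lemma the eigenvalue $1$ occurs once if $i=j$ and not at all otherwise. The right side is thus bounded, and its mean value over $n$ is $\sum n_i^2\ge1$. Take $w$ to be the largest value of $r+v$ over all $Z$.
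\end{proof}

\begin{lemma}[Operator norms]\label{lem:norm}
Let $G$ be an algebraic kernel over $\F_p$ of complexity at most $C$. Suppose that $\tr((G_nG_n^*)^2)=O(q^3)$ as $n\to\infty$. Then $\|G_1\|\ll_{C,\varepsilon}p^{1/2+\varepsilon}$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Put $S_k(n)=\tr((G_nG_n^*)^k)$. This is the sum of the squared absolute values of the entries of the product $G_nG_n^*G_n\cdots$ with $k$ factors, which is an algebraic kernel. We claim that $S_k(n)=O(q^{k+1})$ for every $k\ge2$. For now, the implied constant may depend on $p$, $G$ and $k$.

The case $k=2$ is the hypothesis. It also shows that $\|G_n\|^2=O(q^{3/2})$. If the claim holds for $k$, then
\[
S_{k+1}(n)\le\|G_n\|^2S_k(n)=O(q^{k+5/2})=o(q^{k+3}).
\]
Lemma~\ref{lem:int} improves this to $S_{k+1}(n)=O(q^{k+2})$, which proves the claim.

It remains to obtain uniformity in $p$. Up to a fixed power of $q$, the quantity $S_k(n)$ is an exponential sum over an affine scheme, in which the number of variables, the number of equations and all degrees are $O_{C,k}(1)$. By the theorem of Bombieri~\cite{Bo} (see also Katz~\cite{Be}), such a sum has the form $\sum_i\pm\alpha_i^n$ with $O_{C,k}(1)$ terms, the $\alpha_i$ being independent of $n$. Cancel equal terms of opposite sign. The claim then forces $|\alpha_i|\le p^{k+1}$ for all remaining $i$. Hence
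\[
\|G_1\|^{2k}\le S_k(1)\ll_{C,k}p^{k+1},
\]
and we take $k$ large in terms of $\varepsilon$.
\end{proof}

\subsection{Kloosterman sheaves}
From now on $p>3$. For $y\in\F_q^\times$ put
\[
\Kl(y)=q^{-1}\sum_{x_1x_2x_3=y}\psi(x_1+x_2+x_3),
\]
and put $\Kl(0)=0$. We use the following two results.

First, $\Kl$ is the trace function of a lisse sheaf $\mathcal K$ on $\mathbb G_m$ of rank $3$, pure of weight $0$. In particular $|\Kl(y)|\le3$. The sheaf is tame at $0$, with monodromy a single unipotent Jordan block. All its slopes at $\infty$ are $\frac13$, and its geometric monodromy group is $\mathrm{SL}_3$. See Katz~\cite[Theorems 4.1.1, 7.4.1 and 11.1]{GKM}.

Second, let a lisse sheaf on an open subset of $\mathbb A^1$ over $\F_q$ be pure of weight $0$ and have no geometric coinvariants. Then its trace function has sum $O(q^{1/2})$. The constant depends only on the rank, the number of missing points and the Swan conductors. This is Deligne's theorem~\cite{De} combined with the Euler--Poincar\'e formula. These quantities are absolutely bounded in every case below.

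If all slopes of a sheaf at $\infty$ are less than $1$, then its twist by a nontrivial additive character has all slopes equal to $1$ there, and so has no coinvariants. For $a_1,a_2,h\in\F_q^\times$ we deduce that
\begin{align}
\sum_{x\in\F_q^\times}\Kl(a_1x)\overline{\Kl(a_2x)}\,\psi(hx)&\ll q^{1/2},\label{eq:cor1}\\
\sum_{x\in\F_q^\times}|\Kl(a_1x^{-3})|^2\,\psi(hx)&\ll q^{1/2}.\label{eq:cor2}
\end{align}

\begin{lemma}[Two matrices]\label{lem:mat}
Let $A\in\F_p^\times$ and $h\in\F_p$. Define matrices indexed by $x,y\in\F_p$ by
\[
N(x,y)=\Kl(Axy^3)\,\psi(hxy),\qquad
M(x,y)=\Kl\Big(\frac{Ax}{(x-y)^3}\Big)\overline{\Kl\Big(\frac{Ay}{(x-y)^3}\Big)},
\]
with $M(x,x)=0$. Then $\|N\|$ and $\|M\|$ are $O_\varepsilon(p^{1/2+\varepsilon})$.
\end{lemma}

\begin{proof}
The same formulas over $\F_q$ define algebraic kernels of bounded complexity with bounded entries. To see this, open the Kloosterman sums and impose $xy\ne0$, or $xy(x-y)\ne0$, with one extra variable. By Lemma~\ref{lem:norm}, it suffices to show that distinct rows, or distinct columns, have inner product $O(q^{1/2})$ over every $\F_q$.

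For $N$ with $h\ne0$, this holds for the columns by \eqref{eq:cor1}. For $h=0$ we argue directly. The matrix $(\Kl(Axy))_{x,y\in\F_p^\times}$ has singular values $|\tau(\chi)|^3/p\le p^{1/2}$, and cubing is at most three-to-one. Hence $\|N\|\le(3p)^{1/2}$.

For $M$, the row $x=0$ vanishes. For $x\ne0$, the row is the trace function on $\mathbb A^1\setminus\{0,x\}$ of
\[
\mathcal M_x=f^*\mathcal K\otimes g^*\mathcal K^\vee,\qquad f(y)=\frac{Ax}{(x-y)^3},\qquad g(y)=\frac{Ay}{(x-y)^3}.
\]
We show that $\mathcal M_x$ is geometrically irreducible and is ramified at $y=x$.

The maps $f$ and $g$ are non-constant and $\mathrm{SL}_3$ is connected, so both factors have geometric monodromy group $\mathrm{SL}_3$. At $y=0$, the sheaf $f^*\mathcal K$ is lisse. On the other hand $g$ has a simple zero there, so $g^*\mathcal K^\vee$ has non-scalar local monodromy. Thus $g^*\mathcal K^\vee$ is not a rank one twist of $f^*\mathcal K$ or of its dual. By the Goursat--Kolchin--Ribet criterion~\cite[Proposition~1.8.2]{ESDE}, the joint monodromy group is $\mathrm{SL}_3\times\mathrm{SL}_3$. Hence $\mathcal M_x$ is geometrically irreducible.

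Suppose that inertia at $y=x$ acted trivially on $\mathcal M_x$. It would then act by scalars on each factor. Scalars in $\mathrm{SL}_3$ have order dividing $3$ and $p>3$, so $f^*\mathcal K$ would be tame at $x$. But $f$ has a triple pole at $x$, so all slopes of $f^*\mathcal K$ there are $1$. This is a contradiction.

If $x\ne x'$ are nonzero, then $\mathcal M_{x'}$ is lisse at $x$. The sheaves $\mathcal M_x$ and $\mathcal M_{x'}$ are therefore geometrically irreducible and non-isomorphic. So $\mathcal M_x\otimes\mathcal M_{x'}^\vee$ has no geometric coinvariants, and the two rows have inner product $O(q^{1/2})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ff}}
The proposition is trivial for $p\le3$. By \eqref{eq:KKl}, replacing $K_p$ by $\Kl$ changes each $v_{a,z}$ by $O(p^{-3/2})$ in norm, and each $R_a(z)$ by $O(1/p)$. This is negligible in all three parts. For $z=(u,d)$ with $d\ne0$, we may thus take
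\[
v_{a,z}(\beta)=\Kl(a\beta d^{-3})\,\psi(-u\beta/d).
\]

(a) We may assume that $d,d'\ne0$. Independence means that $u/d\ne u'/d'$, so the bound is \eqref{eq:cor1}.

(b) If $d$ is constant on $L$, summing over $u$ gives a diagonal matrix with entries at most $9p$. Otherwise $L$ has an equation $u=sd+h$. With $y=1/d$, we then have
\[
v_{a,z}(\beta)=\psi(-s\beta)\,\Kl(a\beta y^3)\,\psi(-h\beta y).
\]
After conjugation by a diagonal unitary matrix, $\sum_{z\in L}R_a(z)$ is $NN^*$ for a matrix $N$ of the form in Lemma~\ref{lem:mat}. Its norm is $O(p^{1+\varepsilon})$.

(c) Write $\lambda(u,d)=ku+ld$. Summing over $u$ first shows that the $(\beta,\beta')$ entry of the matrix in question is
\[
p\sum_{\substack{d\in\F_p^\times\\ kd=\beta-\beta'}}\Kl(a\beta d^{-3})\,\overline{\Kl(a\beta'd^{-3})}\,\psi(ld).
\]
If $k=0$, then $l\ne0$. The matrix is diagonal, and its entries are $O(p^{3/2})$ by \eqref{eq:cor2}. If $k\ne0$, the entry equals
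\[
p\,\psi(l\beta/k)\,M(\beta,\beta')\,\psi(-l\beta'/k),
\]
where $M$ is the matrix of Lemma~\ref{lem:mat} with $A=ak^3$. The norm is then $p\|M\|\ll p^{3/2+\varepsilon}$. \qed

\end{document}
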